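\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\holr}{\mathrm{Hol}^{\mathrm{reg}}}
\newcommand{\mb}{\bar{\mu}_{\mathrm{KKS}}}
\newcommand{\rk}{\rho_{\mathrm{KKS}}}
\newcommand{\ram}{r_{\mathrm{AM}}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Coaction maps of regularized KZ holonomies from the Stokes formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Alekseev-Naef-Ren formula for the reduced
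Kirillov-Kostant-Souriau (KKS) coaction of a regularized holonomy of the
Knizhnik-Zamolodchikov (KZ) equation. The generalized pentagon equation is
replaced by one application of the Stokes formula on a triangle. The same
computation gives an additional term which is needed for loops, and we recover
the Poisson brackets for ${\rm gl}(N,\C)$.
\end{abstract}

\section{Introduction}

Fix $n$ distinct points $z_1,\dots,z_n\in\C$, and let
$A=\C\langle\langle x_1,\dots,x_n\rangle\rangle$ be the algebra of formal power
series in $n$ non-commuting variables. We study $A$-valued solutions of the KZ
equation
$$
d\Psi=\mathcal{A}\Psi,\qquad
\mathcal{A}=\frac{1}{2\pi i}\sum_{k=1}^n x_k\,d\log(z-z_k).
$$
Its holonomy translates intersections of curves into algebraic operations on
words. For closed curves, the Goldman bracket becomes the KKS bracket (Hitchin
\cite{Hitchin}), and the Turaev cobracket becomes the necklace cobracket
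(Alekseev-Naef \cite{AN}).

Alekseev, Naef and Ren \cite{ANR} found the corresponding statement for open
paths. Let $\gamma$ be an immersed path from a tangential base point $(z_p,v_0)$
to a tangential base point $(z_q,v_1)$, where $|v_0|=|v_1|=1$, and let $H$ be its
regularized holonomy. We write $\gamma(t_l)=\gamma(s_l)$, $t_l<s_l$, for its
self-intersections, $\varepsilon_l$ for their signs, and $\rot(\gamma)$ for its
rotation number. The reduced coaction $\mb$ contracts a pair of equal adjacent
letters of a word in all possible ways. The Fox derivatives $d^L_k$ and $d^R_k$
erase a final and an initial letter $x_k$, respectively. Two power series appear
in the formulas:
\begin{equation}\label{eq:r}
r_\zeta(x)=-\frac{1}{2\pi i}\sum_{j=2}^\infty\zeta(j)\Big(\frac{x}{2\pi i}\Big)^{j-1},
\qquad
\ram(x)=\frac{1}{e^x-1}-\frac1x .
\end{equation}
The purpose of this paper is to give a simpler proof of the following result.

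\begin{Th}[\cite{ANR}, Theorem 1.1]\label{th:intro1}
For $p\neq q$,
\begin{equation}\label{eq:intro}
\begin{split}
\mb(H)={}&H\,r_\zeta(-x_p)+\rot(\gamma)H-r_\zeta(x_q)H\\
&+\sum_l\varepsilon_l\,\holr(\mathcal{A},\gamma_{[s_l,1]})\,
\holr(\mathcal{A},\gamma_{[0,t_l]})-d^L_p(H)-d^R_q(H).
\end{split}
\end{equation}
\end{Th}

In \cite{ANR}, one has $v_0=v_1=1$, and paths are linear near their ends and have
finitely many self-intersections. These assumptions force $p\ne q$. Theorem
\ref{th:main} below also covers the case $p=q$, where one more term is needed
(see Remark \ref{rem:loop}).

The proof in \cite{ANR} starts from the generalized pentagon equation of
\cite{Pentagon}, which is obtained by comparing solutions of the two-variable KZ
equation in five asymptotic regions and near self-intersections. This identity is
then mapped from the enveloping algebra of a Drinfeld-Kohno Lie algebra to a
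square-zero extension of $A\otimes A$, and the zeta values are taken from the
expansion of the KZ associator \cite{LM}. Related results on Turaev's operations
were obtained from the Kontsevich integral in \cite{Massuyeau,BDHLS}, and a
similar reduction of the pentagon equation is studied in \cite{Kuno}.

Our proof uses none of these tools. We observe that the operator
$\mb+d^L_p+d^R_q$ commutes with the regularization, so that it can be computed on
ordinary iterated integrals. There, $\mb$ is the integral over a triangle of a
2-form with an explicit primitive. In the Stokes formula, the poles of the
primitive give the self-intersection terms, and the diagonal side gives the
rotation number. Each of the two other sides combines with a Fox derivative to
give Euler's integral for $r_\zeta$.

The idea of integrating holonomies against $d\log(z-w)$ and applying the Stokes
formula comes from the treatment of closed curves in \cite{AN}, which is the
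closest precedent for our argument. What we add is the treatment of the end
points: Lemma \ref{lem:commute}, the counterterm in \eqref{eq:theta}, and
Proposition \ref{prop:edges}.

For completeness, we also deduce the second main result of \cite{ANR}. Substitute
$N\times N$ matrices $X_k$ for the generators $x_k$. Put
$\langle Y,Z\rangle=\Tr(YZ)$, define the gradients of a function $f(X)$ by
$df=\sum_k\langle\nabla_kf,dX_k\rangle$, and let
$\mathcal{X}f=\sum_k[X_k,\nabla_kf]$ be the diagonal action of ${\rm gl}(N,\C)$.

\begin{Th}[\cite{ANR}, Theorem 1.2]\label{th:intro2}
Let $\gamma_1,\gamma_2$ be loops based at $(z_m,1)$, with ends arranged as in
Section \ref{sub:loops}. The entries of their regularized holonomies satisfy
$$
\{H^{\gamma_2}_{ij},H^{\gamma_1}_{uv}\}_{\rm KKS}
=\sum_{a\in\gamma_1\cap\gamma_2}\varepsilon_a
\big(H^{\gamma_1}_{z_m\leftarrow a}H^{\gamma_2}_{a\leftarrow z_m}\big)_{uj}
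\big(H^{\gamma_2}_{z_m\leftarrow a}H^{\gamma_1}_{a\leftarrow z_m}\big)_{iv}
+\Pi(H^{\gamma_2}_{ij},H^{\gamma_1}_{uv}),
$$
where, in index-free notation,
$$
\Pi(f,g)=-\langle\mathcal{X}f,\ram(\ad_{X_m})\mathcal{X}g\rangle
+\langle\nabla_mf,\mathcal{X}g\rangle-\langle\mathcal{X}f,\nabla_mg\rangle .
$$
\end{Th}

The paper is organized as follows. Section \ref{sec:hol} fixes conventions for
paths and holonomies, and Section \ref{sec:alg} introduces the algebraic
operations. In Section \ref{sec:results}, we state the coaction formula in full
and derive Theorem \ref{th:intro2} from it. The formula itself is proved in
Section \ref{sec:proof}.

\section{Holonomies of the KZ equation}\label{sec:hol}

In this Section, we collect the standard definitions concerning holonomies.
Limits, derivatives and integrals of $A$-valued functions are taken coefficient
by coefficient.

\subsection{KZ connection}

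Put $\kappa=1/(2\pi i)$ and $\omega_k=\kappa\,d\log(z-z_k)$, so that
$\mathcal{A}=\sum_kx_k\omega_k$. A tangential base point \cite{Deligne} is a pair
$(z_p,v)$, where for us $v\in\C$ is a unit vector. It determines the local
solution
$$
\Psi_{p,v}(z)=f(z)\Big(\frac{z-z_p}{v}\Big)^{\kappa x_p},
$$
where $f$ is holomorphic near $z_p$, $f(z_p)=1$, and the power is defined by the
principal branch of the logarithm. The function $f$ is given by the Frobenius
method, which applies because $j-\kappa\ad_{x_p}$ is invertible on $A$ for all
$j\geq1$.

\subsection{Regularized holonomy}

By a path from $(z_p,v_0)$ to $(z_q,v_1)$ we mean a smooth immersion
$\gamma\colon[0,1]\to\C$ which avoids $z_1,\dots,z_n$ for $0<t<1$, which satisfies
\begin{equation}\label{eq:ends}
\gamma(\tau)=z_p+v_0\tau,\qquad\gamma(1-\tau)=z_q+v_1\tau\qquad(0\le\tau\le c)
\end{equation}
for some small $c>0$, and which has finitely many self-intersections
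$\gamma(t_l)=\gamma(s_l)$, $0<t_l<s_l<1$, all of them transverse. The sign
$\varepsilon_l$ is the orientation of the frame
$(\dot\gamma(t_l),\dot\gamma(s_l))$. Since $|v_0|=|v_1|$, the rotation number
equals
$$
\rot(\gamma)=\kappa\int_0^1d\log\dot\gamma(t).
$$

\begin{Def}
Continue $\Psi_{p,v_0}$ along $\gamma$ from its beginning, and $\Psi_{q,v_1}$ from
its end. For $0<s,t<1$, set
\begin{gather*}
U(t)=\holr(\mathcal{A},\gamma_{[0,t]})=\Psi_{p,v_0}(\gamma(t)),\qquad
V(s)=\holr(\mathcal{A},\gamma_{[s,1]})=\Psi_{q,v_1}(\gamma(s))^{-1}.
\end{gather*}
The regularized holonomy of $\gamma$ is $H=H^\gamma=V(t)U(t)$.
\end{Def}

We have $dU=\mathcal{A}U$ and $dV=-V\mathcal{A}$, so $H$ does not depend on $t$.
Near the ends of the path,
\begin{equation}\label{eq:asymp}
U(\tau)=f_0(\tau)\,\tau^{\kappa x_p},\qquad
V(1-\tau)=\tau^{-\kappa x_q}f_1(\tau)\qquad(0<\tau\le c),
\end{equation}
where $f_0,f_1$ are smooth and invertible on $[0,c]$, and $f_0(0)=f_1(0)=1$.

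Let $\omega_k(t)$ denote the pull-back of $\omega_k$ by $t\mapsto\gamma(t)$. For
$0<t\le s<1$, the ordinary holonomy along $\gamma_{[t,s]}$ is the series of
iterated integrals \cite{Chen}
\begin{equation}\label{eq:chen}
h(s,t)=\sum_{r\ge0}\ \sum_{k_1,\dots,k_r}x_{k_1}\cdots x_{k_r}
\int_{s>\tau_1>\dots>\tau_r>t}\omega_{k_1}(\tau_1)\cdots\omega_{k_r}(\tau_r).
\end{equation}
It satisfies $h(s,t)U(t)=U(s)$ and $V(s)h(s,t)=V(t)$.

\subsection{Composition of loops}\label{sub:loops}

If $p=q=m$ and $v_0=v_1=1$, the two segments \eqref{eq:ends} coincide, and they
have to be separated before one can count intersections. We let a loop based at
$(z_m,1)$ leave $z_m$ along a ray of small argument $\vartheta$ and return along a
ray of small argument $\vartheta'>\vartheta$. Holonomies and rotation numbers are
then taken in the limit where these angles are scaled to zero. Since
$\Psi_{m,e^{i\vartheta}}=\Psi_{m,1}e^{-\vartheta x_m/2\pi}$, the limits exist and
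are the holonomies normalized at $(z_m,1)$. We denote by $H^\gamma_{a\leftarrow z_m}$
and $H^\gamma_{z_m\leftarrow a}$ the values of $U$ and $V$ at a point $a$ of the loop.

For two loops $\gamma_1,\gamma_2$ meeting transversally, we take
$\vartheta_1<\vartheta_1'<\vartheta_2<\vartheta_2'$. The set $\gamma_1\cap\gamma_2$
does not include $z_m$, and $\varepsilon_a$ is the orientation of the frame
$(\dot\gamma_1,\dot\gamma_2)$ at $a$. The loop $\gamma_2\gamma_1$ is formed by
joining the end of $\gamma_1$ to the beginning of $\gamma_2$ by a half-turn near
$z_m$, inside the sector between $\vartheta_1'$ and $\vartheta_2$. This half-turn
is clockwise, as in the convention of \cite{ANR}, and it creates no new
intersections. Thus,
\begin{equation}\label{eq:comp}
H^{\gamma_2\gamma_1}=H^{\gamma_2}H^{\gamma_1},\qquad
\rot(\gamma_2\gamma_1)=\rot(\gamma_1)+\rot(\gamma_2)-\tfrac12 .
\end{equation}

\section{Fox derivatives and the coaction map}\label{sec:alg}

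In this Section, we define the operations on $A$ and prove the one algebraic
lemma needed for the coaction formula.

\subsection{Fox pairing and reduced coaction}

Let $\varepsilon(a)$ be the constant term of $a\in A$.

\begin{Def}
The Fox derivatives are determined by
$$
a=\varepsilon(a)+\sum_kd^L_k(a)\,x_k=\varepsilon(a)+\sum_kx_k\,d^R_k(a).
$$
The KKS Fox pairing is $\rk(a,b)=\sum_kd^L_k(a)\,x_k\,d^R_k(b)$. The reduced KKS
coaction is the continuous linear map given on words by
$$
\mb(x_{k_1}\cdots x_{k_r})=\sum_{j=1}^{r-1}\delta_{k_j,k_{j+1}}\,
x_{k_1}\cdots x_{k_j}x_{k_{j+2}}\cdots x_{k_r}.
$$
\end{Def}

In a product of two words, a pair of adjacent letters lies in the first word, in
the second word, or across the junction. Hence,
\begin{equation}\label{eq:product}
\mb(ab)=\mb(a)\,b+a\,\mb(b)+\rk(a,b).
\end{equation}

\subsection{Compatibility with regularization}

For given $p$ and $q$, possibly equal, we put
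$$
D=\mb+d^L_p+d^R_q .
$$
For $n=2$, this sum is the left hand side of the reduced coaction equation of
Ren \cite{Ren}. The following property fails for each of the three summands.

\begin{Lemma}\label{lem:commute}
For all $a\in A$ and $\eta>0$,
$$
D\big(\eta^{\kappa x_q}\,a\,\eta^{-\kappa x_p}\big)
=\eta^{\kappa x_q}\,D(a)\,\eta^{-\kappa x_p}.
$$
\end{Lemma}

\begin{proof}
We have $\mb(x_qa)=x_q\mb(a)+x_qd^R_q(a)$,
$d^L_p(x_qa)=x_qd^L_p(a)+\delta_{pq}\varepsilon(a)$ and $d^R_q(x_qa)=a$. These
equalities and their mirror images give
$$
D(x_qa)=x_qD(a)+a+\delta_{pq}\varepsilon(a),\qquad
D(ax_p)=D(a)x_p+a+\delta_{pq}\varepsilon(a).
$$
So $D$ commutes with the operator $L(a)=x_qa-ax_p$, and therefore with
$\exp(\kappa\log(\eta)L)$.
\end{proof}

\section{Main results}\label{sec:results}

In this Section, we state the coaction formula for arbitrary $p$ and $q$, and we
draw its consequences for loops.

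\subsection{Coaction and Fox pairing of holonomies}

For a path $\gamma$, we abbreviate the self-intersection term to
$$
C(\gamma)=\sum_l\varepsilon_l\,V(s_l)U(t_l).
$$
If $p=q$, then $v_1\ne v_0$, and we write $v_1=e^{2\pi i\alpha}v_0$ with
$0<\alpha<1$.

\begin{Th}\label{th:main}
The regularized holonomy of any path $\gamma$ from $(z_p,v_0)$ to $(z_q,v_1)$
satisfies
\begin{equation}\label{eq:main}
\mb(H)+d^L_p(H)+d^R_q(H)
=H\,r_\zeta(-x_p)+\rot(\gamma)H-r_\zeta(x_q)H+C(\gamma)+\delta_{pq}\,b_\alpha(x_p),
\end{equation}
where
$$
b_\alpha(x)=\frac{e^{\alpha x}}{e^x-1}-\frac1x .
$$
\end{Th}

The proof is given in Section \ref{sec:proof}. For $p\neq q$, this is Theorem
\ref{th:intro1}. For $p=q$, we obtain the following formulas.

\begin{Prop}\label{prop:loops}
For a loop $\gamma$ based at $(z_m,1)$,
\begin{equation}\label{eq:loop}
\mb(H)=H\,r_\zeta(-x_m)+\rot(\gamma)H-r_\zeta(x_m)H+C(\gamma)
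-d^L_m(H)-d^R_m(H)+\ram(x_m).
\end{equation}
For two such loops with holonomies $H_1=H^{\gamma_1}$ and $H_2=H^{\gamma_2}$,
\begin{equation}\label{eq:rho}
\begin{split}
\rk(H_2,H_1)={}&\sum_{a\in\gamma_1\cap\gamma_2}\varepsilon_a\,
H^{\gamma_2}_{z_m\leftarrow a}H^{\gamma_1}_{a\leftarrow z_m}
+(H_2-1)\,\ram(x_m)\,(H_1-1)\\
&+d^L_m(H_2)(H_1-1)+(H_2-1)\,d^R_m(H_1).
\end{split}
\end{equation}
\end{Prop}

\begin{proof}
Equation \eqref{eq:loop} is the limit $\alpha\to0$ of \eqref{eq:main}. By
\eqref{eq:product},
$$
\rk(H_2,H_1)=\mb(H_2H_1)-\mb(H_2)H_1-H_2\,\mb(H_1),
$$
and we substitute \eqref{eq:loop} for the three loops $\gamma_2\gamma_1$,
$\gamma_2$ and $\gamma_1$. The self-intersections of $\gamma_1$ and of $\gamma_2$
cancel, which leaves the sum over $\gamma_1\cap\gamma_2$. By \eqref{eq:comp} and
Euler's formula for the even zeta values, the terms with $r_\zeta$ and $\rot$ give
$$
H_2\big(r_\zeta(x_m)-r_\zeta(-x_m)-\tfrac12\big)H_1=H_2\,\ram(x_m)\,H_1 .
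$$
The last term of \eqref{eq:loop} gives $\ram(x_m)-\ram(x_m)H_1-H_2\ram(x_m)$.
Finally, the Fox derivatives give the second line of \eqref{eq:rho}, because
$d^L_m(H_2H_1)=H_2d^L_m(H_1)+d^L_m(H_2)$ and
$d^R_m(H_2H_1)=d^R_m(H_2)H_1+d^R_m(H_1)$.
\end{proof}

\begin{Rem}\label{rem:loop}
The first formula of \cite[Proposition 4.4]{ANR} is obtained by setting $p=q$ in
\eqref{eq:intro}, and it lacks the last term of \eqref{eq:loop}. This term cannot
be dropped. For an embedded contractible loop, $H=1$, and one would get
$r_\zeta(-x_m)-r_\zeta(x_m)+\rot(\gamma)=0$, whereas the coefficient of $x_m$ on
the left is $-1/12$. Formula \eqref{eq:rho} agrees with the second formula of that
proposition. For the opposite order of the two ends of a loop, one lets
$\alpha\to1$, and the last term of \eqref{eq:loop} becomes $\ram(x_m)+1$.
\end{Rem}

\subsection{Application to Poisson brackets}

The passage from Fox pairings to brackets of matrix entries is due to Massuyeau
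and Turaev \cite{MT}. We verify directly the case that we need. The KKS bracket
on ${\rm Mat}_N(\C)^n$ is
\begin{equation}\label{eq:KKS}
\{f,g\}_{\rm KKS}=\sum_k\langle\nabla_kf,[X_k,\nabla_kg]\rangle .
\end{equation}
We compute with formal power series in the entries of the $X_k$. The resulting
identities hold for functions on any neighborhood of the origin where the series
converge.

Give $A$ the Hopf algebra structure in which the $x_k$ are primitive, with
coproduct $\Delta(a)=a'\otimes a''$ and antipode $S$. Ordinary holonomies are
group-like by the shuffle formula \cite{Chen}. The same follows for $U(t)$, which
is the limit of $h(t,\eta)\eta^{\kappa x_p}$ as $\eta\to0$, and likewise for $V(s)$
and $H$. Let $A$ act on matrices by $a\cdot Y=a(\ad_{X_1},\dots,\ad_{X_n})Y$. The
adjoint of $a$ with respect to $\langle\,,\rangle$ is $S(a)$, and a group-like
element acts by conjugation. We write $E_{ij}$ for the matrix units.

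\begin{Lemma}\label{lem:grad}
If $g\in A$ is group-like, then
$$
\nabla_kg_{ij}=S(d^L_kg)\cdot\big(g(X)E_{ji}\big)=(d^R_kg)\cdot\big(E_{ji}\,g(X)\big).
$$
\end{Lemma}

\begin{proof}
For every $a\in A$, we have
$d(a(X))=\sum_k\big(d^L_k(a')\cdot dX_k\big)\,a''(X)$. Indeed, both sides vanish
for $a=1$, and replacing $a$ by $x_ra$ transforms each side by the rule
$Y\mapsto X_rY+dX_r\,a(X)$. For $a=g$, this gives
$dg=\sum_k(d^L_kg\cdot dX_k)\,g$. For $a=S(g)=g^{-1}$, using
$d^L_k(Sg)=-S(d^R_kg)$, it gives $dg=g\sum_kS(d^R_kg)\cdot dX_k$. It remains to
pair these two expressions with $E_{ji}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro2}]
Put $\phi_2=(H_2)_{ij}$, $\phi_1=(H_1)_{uv}$, $Y_2=H_2E_{ji}$ and $Y_1=E_{vu}H_1$.
Lemma \ref{lem:grad} gives
\begin{align*}
\nabla_k\phi_2&=S(d^L_kH_2)\cdot Y_2,&\mathcal{X}\phi_2&=-S(H_2-1)\cdot Y_2,\\
\nabla_k\phi_1&=(d^R_kH_1)\cdot Y_1,&\mathcal{X}\phi_1&=(H_1-1)\cdot Y_1 .
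\end{align*}
Hence, by \eqref{eq:KKS},
$\{\phi_2,\phi_1\}_{\rm KKS}=\langle Y_2,\rk(H_2,H_1)\cdot Y_1\rangle$. Now
substitute \eqref{eq:rho}. Its last three terms give the three terms of
$\Pi(\phi_2,\phi_1)$. The group-like element
$g=H^{\gamma_2}_{z_m\leftarrow a}H^{\gamma_1}_{a\leftarrow z_m}$ gives
$$
\Tr\big(H_2E_{ji}\,g\,E_{vu}H_1\,g^{-1}\big)=(H_1g^{-1}H_2)_{uj}\,g_{iv},
$$
and $H_1g^{-1}H_2=H^{\gamma_1}_{z_m\leftarrow a}H^{\gamma_2}_{a\leftarrow z_m}$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

In this Section, we write $D(H)$ as an integral over a triangle and two of its
sides, apply the Stokes formula, and evaluate the boundary terms.

\subsection{Cutting off the ends}

Let $0<\eta<c$ be so small that all $t_l,s_l$ lie in $(\eta,1-\eta)$. We write
$\tO(\varphi)$ for an $A$-valued quantity each of whose coefficients is bounded by
$K|\log\eta|^M\varphi$, where $K$ and $M$ depend only on $\gamma$ and on the
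coefficient. On the triangle
$$
T=\{(s,t)\,;\ \eta\le t\le s\le1-\eta\},
$$
oriented by $ds\wedge dt$, we consider the function and the 2-form
$$
F(s,t)=V(s)U(t),\qquad
\Omega=\sum_kV(s)\,x_k\,U(t)\ \omega_k(s)\wedge\omega_k(t).
$$
Note that $F(t,t)=H$, and that $F=\tO(1)$ by \eqref{eq:asymp}.

\begin{Prop}\label{prop:cutoff}
We have
$$
D(H)=\int_T\Omega+\int_\eta^{1-\eta}F(s,\eta)\,\omega_p(s)
+\int_\eta^{1-\eta}F(1-\eta,t)\,\omega_q(t)+\tO(\eta).
$$
\end{Prop}

\begin{proof}
Let $h=h(1-\eta,\eta)$. By \eqref{eq:asymp},
$$
h=V(1-\eta)^{-1}H\,U(\eta)^{-1}=\eta^{\kappa x_q}H\eta^{-\kappa x_p}+\tO(\eta).
$$
Each coefficient of $D(a)$ involves finitely many coefficients of $a$, so Lemma
\ref{lem:commute} yields
$$
D(H)=V(1-\eta)\,D(h)\,U(\eta)+\tO(\eta).
$$
We read off $D(h)$ from \eqref{eq:chen}. The map $\mb$ selects two equal adjacent
letters. Call their integration variables $s>t$, and sum over all the letters to
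the left and to the right of them. This gives
$$
\mb(h)=\int_T\sum_kh(1-\eta,s)\,x_k\,h(t,\eta)\ \omega_k(s)\wedge\omega_k(t).
$$
In the same way, selecting the last or the first letter gives
$$
d^L_p(h)=\int_\eta^{1-\eta}h(1-\eta,s)\,\omega_p(s),\qquad
d^R_q(h)=\int_\eta^{1-\eta}h(t,\eta)\,\omega_q(t).
$$
Add these three equations, and multiply by $V(1-\eta)$ on the left and by
$U(\eta)$ on the right.
\end{proof}

\subsection{Applying the Stokes formula}

Put $z=\gamma(s)$ and $w=\gamma(t)$, and consider the 1-form
\begin{equation}\label{eq:theta}
\theta=\kappa\,F(s,t)\,d\log(z-w)-\kappa\,H\,d\log(s-t).
\end{equation}
The second term is closed. Its role is to cancel the pole of the first term along
the diagonal.

\begin{Prop}\label{prop:stokes}
The form $\theta$ is smooth on the closed triangle $T$ away from the points
$(s_l,t_l)$, and
$$
\int_T\Omega=\rot(\gamma)H+C(\gamma)
-\int_\eta^{1-\eta}\theta|_{t=\eta}-\int_\eta^{1-\eta}\theta|_{s=1-\eta}.
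$$
\end{Prop}

\begin{proof}
As in Hopf's proof of the Umlaufsatz \cite{Hopf}, we use the secant
$\sigma=(z-w)/(s-t)$. It is smooth on $T$, it equals $\dot\gamma$ on the diagonal,
and it vanishes only at the points $(s_l,t_l)$. The function $(F-H)/(s-t)$ is
smooth on $T$ as well, and
$$
\theta=\kappa\,F\,d\log\sigma+\kappa\,\frac{F-H}{s-t}\,d(s-t).
$$
This proves the first claim. It also shows that $\theta$ restricts to
$\kappa H\,d\log\dot\gamma$ on the diagonal.

Next, we have $dF=\sum_kV(s)x_kU(t)\,(\omega_k(t)-\omega_k(s))$ and
$$
\Big(\frac{dw}{w-z_k}-\frac{dz}{z-z_k}\Big)\wedge\frac{dz-dw}{z-w}
=-\frac{dz\wedge dw}{(z-z_k)(w-z_k)} .
$$
Therefore, $d\theta=-\Omega$.

Near $(s_l,t_l)$, the map $(s,t)\mapsto z-w$ is a local diffeomorphism. Its sign
is the orientation of the frame $(\dot\gamma(s_l),-\dot\gamma(t_l))$, which is
$\varepsilon_l$. Hence, the integral of $\theta$ over a small counter-clockwise
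circle around $(s_l,t_l)$ tends to $\varepsilon_lF(s_l,t_l)$ as the circle shrinks.
We apply the Stokes formula to the complement of these discs in $T$ and pass to
the limit:
$$
-\int_T\Omega=\int_\eta^{1-\eta}\theta|_{t=\eta}+\int_\eta^{1-\eta}\theta|_{s=1-\eta}
-\kappa H\int_\eta^{1-\eta}d\log\dot\gamma-\sum_l\varepsilon_lF(s_l,t_l).
$$
Since $\dot\gamma$ is constant on $[0,\eta]$ and on $[1-\eta,1]$, this is the
required formula.
\end{proof}

\subsection{Boundary terms and conclusion}

We now combine the two integrals over each side. We use the parameter $\tau=s$ on
the side $t=\eta$, and $\tau=1-t$ on the side $s=1-\eta$. Since
$\gamma(\eta)=z_p+\eta v_0$ and $\gamma(1-\eta)=z_q+\eta v_1$, we get
\begin{align*}
\int_\eta^{1-\eta}\big(F(s,\eta)\,\omega_p(s)-\theta|_{t=\eta}\big)
&=I_0+\kappa H\log\frac{1-\eta}{\eta},\\
\int_\eta^{1-\eta}\big(F(1-\eta,t)\,\omega_q(t)-\theta|_{s=1-\eta}\big)
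&=-I_1-\kappa H\log\frac{1-\eta}{\eta},
\end{align*}
where
\begin{align*}
I_0&=\kappa\int_\eta^{1-\eta}\Big[H\,d\log\Big(1-\frac\eta\tau\Big)
-F(\tau,\eta)\,d\log\Big(1-\frac{\eta v_0}{\gamma(\tau)-z_p}\Big)\Big],\\
I_1&=\kappa\int_\eta^{1-\eta}\Big[H\,d\log\Big(1-\frac\eta\tau\Big)
-F(1-\eta,1-\tau)\,d\log\Big(1-\frac{\eta v_1}{\gamma(1-\tau)-z_q}\Big)\Big].
\end{align*}
Thus, Propositions \ref{prop:cutoff} and \ref{prop:stokes} give
\begin{equation}\label{eq:almost}
D(H)=\rot(\gamma)H+C(\gamma)+I_0-I_1+\tO(\eta).
\end{equation}
The zeta values come from Euler's integral
\begin{equation}\label{eq:euler}
r_\zeta(x)=\kappa\int_0^1\frac{1-u^{-\kappa x}}{1-u}\,du .
\end{equation}
To check it, expand in $x$ and use
$\int_0^1\frac{(-\log u)^j}{j!}\frac{du}{1-u}=\zeta(j+1)$ for $j\ge1$.

\begin{Prop}\label{prop:edges}
We have
$$
\lim_{\eta\to0}(I_0-I_1)=H\,r_\zeta(-x_p)-r_\zeta(x_q)H+\delta_{pq}\,b_\alpha(x_p).
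$$
\end{Prop}

\begin{proof}
First, consider the range $\eta\le\tau\le c$, and put $u=\eta/\tau$. By
\eqref{eq:ends}, all four logarithmic differentials in $I_0$ and $I_1$ are equal to
$$
d\log(1-u)=\frac{\eta\,d\tau}{\tau(\tau-\eta)} .
$$
By \eqref{eq:asymp},
\begin{align*}
F(\tau,\eta)&=H\,U(\tau)^{-1}U(\eta)=H\,u^{\kappa x_p}+\tO(\tau-\eta),\\
F(1-\eta,1-\tau)&=V(1-\eta)V(1-\tau)^{-1}H=u^{-\kappa x_q}H+\tO(\tau-\eta).
\end{align*}
The error terms contribute $\tO\big(\int_\eta^c\eta\,d\tau/\tau\big)=\tO(\eta)$.
The variable $u$ runs from $1$ to $\eta/c$, so the contributions of this range to
$I_0$ and $I_1$ tend to
$$
\kappa H\int_0^1\frac{1-u^{\kappa x_p}}{1-u}\,du=H\,r_\zeta(-x_p)
\qquad\text{and}\qquad
\kappa\int_0^1\frac{1-u^{-\kappa x_q}}{1-u}\,du\;H=r_\zeta(x_q)H .
$$

Suppose that $p\ne q$. For $\tau\geq c$, the quantities $\tau$, $\gamma(\tau)-z_p$
and $\gamma(1-\tau)-z_q$ stay away from zero. So all the logarithmic differentials
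are $O(\eta)\,d\tau$, and the remaining range contributes $\tO(\eta)$. This
finishes the proof for $p\neq q$.

Now let $p=q$. The last estimate still applies, except to the terms containing $F$
in the range $1-c\le\tau\le1-\eta$. There we put $u=\eta/(1-\tau)$, which runs from
$\eta/c$ to $1$, and $\lambda=v_1/v_0=e^{2\pi i\alpha}$. By \eqref{eq:asymp},
$$
F(\tau,\eta)=u^{\kappa x_p}+\tO(\eta/u),\qquad
F(1-\eta,1-\tau)=u^{-\kappa x_p}+\tO(\eta/u).
$$
These functions are integrated against $d\log(1-u/\lambda)$ and
$d\log(1-\lambda u)$, respectively. Both forms are smooth for $0\le u\le1$, so the
error terms again contribute $\tO(\eta)$. Hence, the limit of $I_0-I_1$ acquires
the extra term
$$
\kappa\int_0^1\Big(u^{-\kappa x_p}\,d\log(1-\lambda u)
-u^{\kappa x_p}\,d\log(1-u/\lambda)\Big)
=\sum_{j\in\mathbb{Z}\setminus\{0\}}\frac{e^{2\pi ij\alpha}}{x_p-2\pi ij}.
$$
Here we integrated two geometric series term by term, which is allowed because
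their partial sums are uniformly bounded on $[0,1]$. The right hand side is the
Fourier series of the smooth function $\alpha\mapsto b_\alpha(x_p)$ on $[0,1]$.
Indeed, $\int_0^1b_\alpha(x)e^{-2\pi ij\alpha}d\alpha$ equals $1/(x-2\pi ij)$ for
$j\ne0$, and it vanishes for $j=0$. Since $0<\alpha<1$, the sum is $b_\alpha(x_p)$.
\end{proof}

Letting $\eta\to0$ in \eqref{eq:almost}, we obtain \eqref{eq:main}. This proves
Theorem \ref{th:main}, and with it Theorem \ref{th:intro1}. \qed

\end{document}
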